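\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}{\sc Remark}
\def\R{{\mathbb R}}
\def\BB{{\mathbb B}}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\Def{\operatorname{Def}}
\def\dist{\operatorname{dist}}
\def\mh{{\mathfrak h}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\e{\epsilon}
\def\vr{\varrho}
\def\ls{\lesssim}

\begin{document}
\title[Breakdown of a fluid shell]{Finite-time breakdown for the Navier-Stokes equations interacting with a Willmore fluid shell}
\author{Claude}
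\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a three-dimensional viscous incompressible fluid enclosed by a shell whose energy combines the Willmore functional and the area. Cheng, Coutand and Shkoller showed that this problem is locally well-posed. We prove that its solutions need not be global. For all positive values of the physical constants, and with no external force, there are smooth toroidal drops with arbitrarily small initial velocity which break down in an arbitrarily short time. The Willmore energy stays below $8\pi$, and the singularity is not a self-intersection. Within the symmetry class of the data, the shell cannot keep bounded curvature even if the velocity is only required to be a Leray solution. The same obstruction holds for a shell immersed in a second fluid.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem and its background}
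Let a fluid occupy a bounded domain $\Omega(t)\subset\R^3$. Its boundary $\Gamma(t)$ has outward normal $n$, second fundamental form $A$ and mean curvature $H=\div_\Gamma n$, and carries the energy
$$E(\Gamma)=\sigma W(\Gamma)+\gamma|\Gamma|,\qquad W(\Gamma)=\frac14\int_\Gamma H^2\,dS .$$
With $\Def u=\nabla u+\nabla u^T$ and constants $\nu,\sigma,\gamma>0$, the equations are
\begin{subequations}\label{NS}
\begin{alignat}{2}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p&=0,\quad\div u=0&&\qquad\text{in }\Omega(t),\\
(\nu\Def u-p\,\mathrm{Id})n&=\Big[\frac\sigma2\big(\Delta_\Gamma H+|A^\circ|^2H\big)-\gamma H\Big]n&&\qquad\text{on }\Gamma(t),\\
V&=u\cdot n&&\qquad\text{on }\Gamma(t).
\end{alignat}
\end{subequations}
Here $V$ is the normal velocity, $A^\circ$ is the trace-free part of $A$, and the traction is minus the gradient of $E$. Up to the normalization of constants, this is the fluid shell model of Cheng, Coutand and Shkoller \cite{CCS}, who proved existence and uniqueness for a short time.

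Their theorem leaves open whether a shell that does not run into itself remains smooth. For related models, global solutions are known near equilibrium \cite{RT,Le}, and weak solutions for Koiter shells are known for as long as the shell stays a nondegenerate graph \cite{LR,MS}. Splash singularities of viscous free surfaces were constructed in \cite{CCFGG,CS} and, with surface tension, in \cite{GG}. In a splash, two pieces of the boundary meet while the solution stays regular in Lagrangian variables. Singularities of the velocity itself have recently been obtained in $\R^3$ with a smooth force, by a construction due to OpenAI (see \cite{LeiRen}), and an unforced construction has been announced by Alp\"oge and Buckmaster (see \cite{survey}). We do not use these results.

There are reasons to expect regularity for \eqref{NS} when the velocity is small and $W<8\pi$. The Li--Yau inequality \cite{LY} then rules out self-intersection, and below this threshold the Willmore flow is global for spheres \cite{KS} and for tori of revolution \cite{DMSS}. We show that the expectation is false. \emph{Breakdown occurs for arbitrarily small velocities and at energies arbitrarily close to the infimum of $E$ among tori of the given volume.} We know of no earlier result in the literature on singularity formation for \eqref{NS}.

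The following picture motivates the proof. A torus of nearly least energy is a sphere with a small handle of size $r$. If the sphere is slightly elongated across the handle, the bending energy gains a positive term linear in $r$. This interaction is the one found by Bauer and Kuwert in their connected sum construction \cite{BK}. It gives a force on the handle which does not vanish as $r\to0$, whereas the resistance of the fluid in a small ball does vanish. We therefore test the momentum equation with a field that enlarges the handle. Cut-off variations of degenerating Clifford tori were used for a stationary problem by Ikoma, Malchiodi and Mondino \cite{IMM}.

The difficulty is that the errors in this computation are divided by $r$, for which there is no lower bound. The energy is critical, and does not even make the shell a Lipschitz graph. Moreover, because of inertia, the dissipation does not bound the traction at a fixed time: bending waves of length $\lambda$ oscillate on the time scale $\lambda^{5/2}$, which is shorter than the viscous scale $\lambda^2$. We prove a regularity estimate in which each length $\lambda$ is averaged over its own time $\lambda^{5/2}$, and then make it uniform in $r$. That the dissipation of the fluid can regularize an undamped shell was shown, in a graph setting, in \cite{MS}. The absorption and blow-up arguments below follow the scaling method of Simon \cite{Si2}.

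\subsection{Outline of the paper}
Section \ref{s:form} defines solutions and introduces the model shells. Notation is fixed in Section \ref{s:not}, the main theorem is stated in Section \ref{s:main}, and Section \ref{s:pre} collects preliminary facts. The local regularity estimate is proved in Section \ref{s:loc}, and the estimates uniform in $r$ in Section \ref{s:unif}. In Section \ref{s:test} we test the momentum equation. In Section \ref{s:lim} we pass to a linear limit and finish the proof. Two constructions are placed in the appendices.

\section{Weak formulation and model shells}\label{s:form}
\subsection{Solutions with a regular shell}
We allow a second fluid, with density $m'$ and viscosity $\nu'$, to fill the exterior of $\Omega(t)$. Either $m'=\nu'=0$, which is problem \eqref{NS}, or $m',\nu'>0$. The \emph{fluid region} is $\Omega(t)$ in the first case and $\R^3$ in the second. Put $m_\Omega=1_\Omega+m'1_{\Omega^c}$ and $\nu_\Omega=\nu1_\Omega+\nu'1_{\Omega^c}$. We write $E'(\Gamma)[X]$ and $W'(\Gamma)[X]$ for first variations along a vector field $X$.

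\begin{definition}\label{d:sol}
A pair $(u,\Omega)$ is a \emph{solution with regular shell} on $[0,T]$, with data $(u_0,\Omega_0)$, if $\Omega(0)=\Omega_0$ and the following hold.

{\rm(i)} The set $\bigcup_t\{t\}\times\Gamma(t)$ is compact. Near each of its points $\Omega(t)$ is, in suitable Cartesian coordinates, the subgraph of a continuous $h\in L^\infty_tW^{2,\infty}_x$ with $h_t\in L^2$, and $V=u\cdot n$.

{\rm(ii)} On the fluid region, $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $\div u=0$. For all divergence-free $X\in C_c^\infty([0,T)\times\R^3)$,
\begin{multline}\label{weak}
\int_0^TE'(\Gamma(t))[X]\,dt=\int m_{\Omega_0}u_0\cdot X(0)\,dx\\
+\int_0^T\!\!\int\big[m_\Omega(u\cdot X_t+u\otimes u:\nabla X)-\nu_\Omega\Def u:\nabla X\big]dx\,dt .
\end{multline}

{\rm(iii)} With $\cE=\frac12\int m_\Omega|u|^2+E(\Gamma)$ and $\cE_0$ its value on the data,
$$\cE(t)+\frac12\int_0^t\!\!\int\nu_\Omega|\Def u|^2\le\cE_0\quad\text{for a.e. }t.$$
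\end{definition}

Thus the curvature is bounded, but no particular bound is prescribed, and the velocity need only lie in the Leray class. The solutions of \cite{CCS} are of this kind. By lower semicontinuity, $E(\Gamma(t))\le\cE_0$ for every $t$.

\subsection{A sphere with a small handle}
Write $y=(y',y_3)$ and let $\omega$ be the polar angle of $y'$. For $r\ne0$ let
$$S_r=\{y:\ y_3(|y|^2-r^2)=r(y_1^2-y_2^2)\},$$
with unit normal $n^0$ pointing out of the region where $<$ holds. Let $S_0=\{y_3=0\}$. The surface $S_1$ is the stereographic image of the Clifford torus $\{X_1^2-X_2^2=2X_3X_4\}\subset{\mathbb S}^3$, and $S_r=rS_1$ for $r\neq0$. Outside a cylinder $|y'|\le C|r|$, it is a graph
\begin{equation}\label{tail}
y_3=|y'|\,g(\omega,r/|y'|),\qquad g\text{ smooth},\quad g(\omega,\tau)=\tau\cos2\omega+O(\tau^3).
\end{equation}
In particular, its only planes of symmetry are $y_1=0$ and $y_2=0$. The normal velocity of the family $S_r$ is $v_0=y\cdot n^0/r$. It is bounded, and equals $\cos2\omega+O(r^2/|y|^2)$ on the graph \eqref{tail}. On $y_2=0$ the region bounded by $S_r$ is $\{(y_3-r)(y_1^2+y_3^2+ry_3)<0\}$. This section is connected for $r>0$, and is the disjoint union of a disc and a half-plane for $r<0$.

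Let $\BB$ be the unit ball centered at $-e_3$, and set
$$Q(x)=1+x_3+\tfrac14|x|^2,\qquad \Psi(y)=\frac{y-\frac12|y|^2e_3}{Q(-y)} .$$
The M\"obius map $\Psi$ has conformal factor $1/Q(-y)$ and takes $\{y_3<0\}$ to $\BB$. For small $\xi=(r,z)$, let $\Sigma_\xi$ be the closure of $\Psi(S_r)+ze_3$, and let $K_\xi$ be the region it encloses. Then $K_0=\BB$. For $r\ne0$, $\Sigma_\xi$ is a smooth Willmore torus with $W=2\pi^2$. Its local length scale is
$$\vr=\vr_\xi(x)=(r^2+|x-ze_3|^2)^{1/2}.$$
In a ball $B(x,c\vr)$, the surface $\Sigma_\xi$ is empty or a single graph, with scale-invariant bounds of all orders that are uniform in $\xi$. The normal velocities for the parameters $z$ and $r$ are $n_3$ and $v=v_0/Q(-y)$.

Since the Clifford torus is minimal in ${\mathbb S}^3$, the mean curvature of $S_r$ is $4y\cdot n^0/(r^2+|y|^2)$. The conformal transformation law then gives, on $\Sigma_\xi$,
\begin{equation}\label{H-2}
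H-2=\frac{4rQ(-y)v_0}{r^2+|y|^2}+2(n^0_3-1)-rv_0=O\Big(\frac{|r|}{\vr^2}\Big).
\end{equation}

\subsection{An expression for the first variation}
Let $q(x)=|x-ze_3|^2+r^2Q(x-ze_3)$, which is comparable to $\vr^2$. On any surface define
$$\mh=\mh_\xi=H-2\,n\cdot\nabla q/q .$$
For $r\neq0$ this is, up to a positive factor, the mean curvature for the round metric $4r^2q^{-2}dx^2$, in which $\Sigma_\xi$ is minimal. Hence $\mh=0$ on $\Sigma_\xi$, and this remains true for $r=0$. Applying the divergence theorem on $\Gamma$ to $\nabla q/q$, as in the monotonicity formula of \cite{Si1}, we find $W=\frac14\int\mh^2+\int4r^2q^{-2}$ for $r\ne0$. The last integral has first variation $\int4r^2q^{-2}\mh\,X\cdot n$. The variation of $H$ is $-n\cdot\operatorname{tr}_\Gamma\nabla^2X+O(|A||\nabla X|)$. Therefore
\begin{equation}\label{fv}
W'(\Gamma)[X]=-\frac12\int_\Gamma\mh\,n\cdot\operatorname{tr}_\Gamma\nabla^2X+O\Big(\int_\Gamma|\mh|\Big[\Big(|A|+\frac1\vr\Big)|\nabla X|+\frac{|X|}{\vr^2}\Big]\Big).
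\end{equation}
It will be essential that every error term contains the factor $\mh$.

\section{Notation and conventions}\label{s:not}
An object is \emph{symmetric} if it is invariant under the reflections in the planes $x_1=0$ and $x_2=0$. We write $B_s(x)=B(x,s)$ for balls, $cB$ for concentric dilates, $D_s$ for planar discs and $\fint$ for averages. Sums over $\lambda$ are dyadic. We fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and we set $\alpha=3/4$. Constants in $\ls$ may depend on the physical constants and on $M,T$ in Theorem \ref{main}. They never depend on $\e$, on $\xi$, or on a bound for the curvature.

The Hessian of $W$ at a Willmore surface, acting on normal displacements, is denoted by $L$. It is $\frac12\Delta^2$ on the plane, $\frac12\Delta(\Delta+2)$ on $\partial\BB$, and $\frac12(\Delta+2)(\Delta+4)$ on the Clifford torus in ${\mathbb S}^3$ \cite{We}. Tori satisfy $\int|A|^2=4W$ and $|\Gamma\cap B_s(x)|\le CWs^2$ \cite{Si1}.

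For a ball $B$ of radius $s$ we use the weak distance
$$d(\Omega,\Omega';B)=\sup\Big\{s^{-3}\int(1_\Omega-1_{\Omega'})\phi:\ \phi\in C^1_c(B),\ |\nabla\phi|\le1/s\Big\}.$$
If $B'\subset B$ has radius $s'$, then $d(\cdot\,;B')\le(s/s')^4d(\cdot\,;B)$.

We call $\Gamma$ \emph{$\delta$-flat in $B$} if for each $x\in\Gamma\cap B$ there is a conformal $C_0$-bi-Lipschitz map $f:D_{2C_0s}\to\Gamma$ such that
$$f(0)=x,\qquad\Gamma\cap B_{2s}(x)\subset f(D_{2C_0s}),\qquad\|\nabla^2f\|_{L^2}\le\delta .$$
Here $C_0$ is a universal constant, fixed in Lemma \ref{l:str}. The property passes to smaller balls. Such an $f$ is within $C\delta s$ of an affine map. Thus $\Gamma\cap B$ lies in a slab of width $C\delta s$, and for small $\delta$ a degree argument shows that $\Omega$ lies on exactly one side of the slab. Also $\|A\|_{L^2(\Gamma\cap B)}\ls\delta$, and for $x\in\Gamma\cap B$ and $\lambda\le s$,
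\begin{equation}\label{tilt}
\int_{\Gamma\cap B_\lambda(x)}|(y-x)\cdot n(y)|^2dS(y)\ls\lambda^4\int_{\Gamma\cap B(x,C_0^2\lambda)}|A|^2 .
\end{equation}
To see this, let $\bar n$ be the mean of $n\circ f$ on $D_{C_0\lambda}$. Then $\|n-\bar n\|_{L^4}\ls\lambda^{1/2}\|A\|_{L^2}$. Since $\nabla(f\cdot\bar n)=\nabla f\cdot(\bar n-n)$, Morrey's inequality gives $|(f-x)\cdot\bar n|\ls\lambda\|A\|_{L^2}$, and \eqref{tilt} follows.

\section{The main theorem}\label{s:main}
We normalize the volume to $4\pi/3$. The theorem of Marques and Neves \cite{MN}, that $W\ge2\pi^2$ for tori, and the isoperimetric inequality give
$$E(\Gamma)\ge E_*:=2\pi^2\sigma+4\pi\gamma$$
for every torus enclosing this volume. The surfaces $\Sigma_\xi$ show that $E_*$ is the infimum. Let $P_\e=\operatorname{diag}(e^{-\e},e^\e,1)$.

\begin{theorem}\label{main}
Let $\nu,\sigma,\gamma>0$, and let $m',\nu'$ be both zero or both positive. For all $M,T>0$ there is $\e_0>0$ with the following property. Let $\Omega_0$ be a symmetric domain of volume $4\pi/3$, bounded by an embedded torus, with $\Omega_0\cap\{x_2=0\}$ connected. Suppose that for some $0<\e<\e_0$,
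\begin{equation}\label{data}
\cE_0<E_*+M\e^2,\qquad|\Omega_0\triangle P_\e\BB|+\|u_0\|_{L^2}<\e_0\e .
\end{equation}
Then:

{\rm(1)} There is no symmetric solution with regular shell on $[0,T]$ with these data.

{\rm(2)} Any such solution on a shorter interval satisfies $W(\Gamma(t))\le2\pi^2+1<8\pi$. Both $\Omega(t)$ and its exterior are uniform domains with a universal constant.
\end{theorem}

We refer to \cite{Ma} for uniform domains. Part (2) excludes a splash at every length scale.

\begin{corollary}\label{cor}
For all $\nu,\sigma,\gamma,T>0$, there are $C^\infty$ data for \eqref{NS}, with $\|u_0\|_{H^3}$ and $\cE_0-E_*$ arbitrarily small, which satisfy the hypotheses of Theorem \ref{main} and both compatibility conditions of \cite[Theorem 4.1]{CCS}. The unique local solution given by that theorem has no continuation to $[0,T]$ that is smooth for $t>0$.
\end{corollary}

The domain in Corollary \ref{cor} is explicit: it is a dilate of $P_\e K_{(r,0)}$ with $0<r\ll\e$.

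\begin{remark}
The theorem does not describe the last moments of the smooth solution. We give no blow-up rate, and we do not prove that the velocity stays smooth until the handle has shrunk to a point. If the velocity were to become singular first, part {\rm(1)} says that no symmetric Leray continuation could keep the shell regular up to time $T$. The conditions \eqref{data} are open, but we make no claim about perturbations that break the symmetry.
\end{remark}

\section{Preliminary results}\label{s:pre}
\subsection{The parameters of the model}
\begin{lemma}\label{l:par}
For small $\xi,\xi'$ and every ball, $|(K_\xi\triangle K_{\xi'})\cap B_s(x)|\ls s^2|\xi-\xi'|$. There is a constant $M_0$ such that, conversely,
$$|\xi-\xi'|\ls s\,d(K_\xi,K_{\xi'};B_s(ze_3))\qquad\text{if}\quad M_0(|r|+|\xi-\xi'|)\le s\ls1 .$$
\end{lemma}
\begin{proof}
The first bound holds because the normal velocities and the area ratios are bounded. For the second it suffices to take $s\le1/M_0$. Over the annulus $s/4<|x'|<s/2$, the surfaces with parameters between $\xi$ and $\xi'$ are graphs $x_3=z+\tilde g(x',r)$. By \eqref{tail}, $\tilde g=O(s/M_0)$ and $\partial_r\tilde g=\cos2\omega+O(1/M_0)$. Take $M_0$ large, and test with a radial cut-off multiplied by $1$ and by $\cos2\omega$.
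\end{proof}

\subsection{Tori of nearly least energy}
We use the qualitative part of the stability theorem of Bi and Zhou \cite[Theorem 1.2]{BZ}, in the following form. If $\Gamma_k$ are embedded $W^{2,\infty}$ tori with $W(\Gamma_k)\to2\pi^2$, then suitable M\"obius images $\tilde\Gamma_k$ have homeomorphic parametrizations $f_k$ converging in $W^{2,2}$ to the standard parametrization of the Clifford torus of revolution. The $f_k$ are conformal for a convergent sequence of flat metrics, with conformal factors bounded above and below by universal constants.

\begin{lemma}\label{l:str}
For every small $\delta>0$ there is $\kappa\in(0,\delta/10)$ with the following property. Let $\eta>0$, and let $\Omega$ be a symmetric domain bounded by an embedded $W^{2,\infty}$ torus $\Gamma$ with $|\Gamma|\le5\pi$. Suppose that $W(\Gamma)-2\pi^2$ and $|\Omega\triangle\BB|$ are small enough, depending on $\delta$ and $\eta$. Then $\Omega$, or its mirror image in the plane $x_3=-1$, satisfies the following for some $\xi$ with $r\ne0$:

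{\rm(a)} $|\xi|<\eta$ and $\sup_{s\ge|r|}d(\Omega,K_\xi;B_s(ze_3))<\eta$;

{\rm(b)} $\Gamma$ is $\delta$-flat in each ball $B(x,4\kappa\vr_\xi(x))$;

{\rm(c)} $\Gamma$ lies within distance $\eta$ of $\partial\BB$, and $\Omega$ and its exterior are uniform domains with a universal constant;

{\rm(d)} $r>0$ if $\Omega\cap\{x_2=0\}$ is connected.
\end{lemma}
\begin{proof}
It suffices to consider a sequence $\Omega_k$ for which the two quantities tend to zero, and we pass freely to subsequences. On a disc of radius $\lambda$, the map $f_k$ differs from an affine map by at most $C\lambda\|\nabla^2f_k\|_{L^2}$. This norm is uniformly small for small $\lambda$ and large $k$. The bounds on the conformal factors then show that the $f_k$ are uniformly bi-Lipschitz. Hence $\tilde\Gamma_k$ is $\delta$-flat below a scale depending only on $\delta$, and its blow-ups at scales tending to zero are planes separating the two complementary components.

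These components are Reifenberg flat and converge to smooth domains. They are therefore uniform by \cite{LMS}, and so are their M\"obius images by \cite{Ma}.

The diameter of $\Gamma_k$ is bounded below, and it is bounded above in terms of $W$ and the area \cite{Si1}. The M\"obius maps from $\tilde\Gamma_k$ to $\Gamma_k$ must degenerate, since otherwise $\Omega_k$ would converge to a solid torus. So they have the form
$$y\mapsto x_k+a_kO_k\frac{y-y_k}{|y-y_k|^2},\qquad O_k\in O(3),\qquad a_k\sim\dist(y_k,\tilde\Gamma_k)\to0 .$$
On $B(y,C\kappa|y-y_k|)$ such a map is a similarity up to a relative error $O(\kappa)$ in $C^2$. This gives (b) with $a_k+|x-x_k|$ in place of $\vr_\xi(x)$.

The same description identifies the limits of $(\Gamma_k-x_k)/s_k$, locally in the Hausdorff sense and with $L^1_{\rm loc}$ convergence of the two sides. For $s_k=1$ the limit is a sphere through $0$, so $\Gamma_k\to\partial\BB$. For $a_k\ll s_k\ll1$ it is a plane through $0$. For $s_k=a_k$ it is a Clifford torus inverted at one of its points. Since the Clifford torus is homogeneous, we may move $x_k$ by $O(a_k)$ and multiply $a_k$ by a universally bounded factor to make the last limit a rotation of $S_1$.

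By symmetry, the mirror images of $x_k$ have the same non-flat blow-up. By the flatness just proved, they lie within $O(a_k)$ of $x_k$. Since $S_1$ has only two planes of symmetry, the limit is $S_{\pm1}$ and we can take $x_k=z_ke_3$. Put $\xi_k=(\pm a_k,z_k)$. After a reflection in $x_3=-1$ we have $z_k\to0$.

At the intermediate scales the limit of the domain is a symmetric half-space, hence $\{\pm x_3<0\}$. By continuity in the scale the sign is the same at all these scales, and comparison with $\BB$ shows that the domain lies below. Thus $\Omega_k$ and $K_{\xi_k}$ have the same limit along every sequence $s_k\ge a_k$, which gives (a). If $r_k<0$, the disc in the section $\{y_2=0\}$ of the limit is enclosed by a loop in the exterior that separates it from the half-plane. This persists for large $k$ and proves (d).
\end{proof}

\subsection{Consequences of the energy inequality}
For a solution as in Theorem \ref{main}, on any subinterval $[0,T']$ of $[0,T]$, let $U(t)=\|u\|_{L^2}+\|\Def u\|_{L^2}$, the norms being taken on the fluid region. The energy inequality gives
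$$W(\Gamma(t))-2\pi^2\ls\e^2,\qquad|\Gamma(t)|-4\pi\ls\e^2,\qquad\|u\|_{L^\infty_tL^2_x}^2+\int U^2dt\ls\e^2 .$$
Since $\frac d{dt}\int_{\Omega(t)}\phi=\int_{\Omega(t)}u\cdot\nabla\phi$, the volume is constant and
\begin{equation}\label{ball}
\Big|\int(1_{\Omega(t)}-1_\BB)\phi\Big|\ls\e\|\phi\|_{C^1}.
\end{equation}
So $|\Omega(t)\triangle\BB|\to0$ uniformly as $\e\to0$, and Lemma \ref{l:str} applies at every time. This proves part (2) of the theorem.

\emph{From now on we assume that part {\rm(1)} is false.} After renaming $T$, there is a sequence of symmetric solutions on $[0,3T]$ with
$$\e\to0,\qquad\cE_0<E_*+M\e^2,\qquad|\Omega_0\triangle P_\e\BB|+\|u_0\|_{L^2}=o(\e).$$
We omit the index, and all statements concern sufficiently late members of the sequence. Let $\xi^\circ(t)=(r^\circ(t),z^\circ(t))$ be given by Lemma \ref{l:str}, with $\eta\to0$ along the sequence.

There are four ways for (a) to hold: with or without the reflection, and with either sign of $r$. Each is an open condition on $t$. They exclude one another: by (b) the surface is flat near one of the poles, and by Lemma \ref{l:par} two parameters at the same pole satisfy $|\xi-\xi'|\ls\eta|r|$. The hypotheses are invariant under the reflection in $x_3=-1$. By (d) at $t=0$, we may therefore assume that no reflection is needed and that $r^\circ(t)>0$ for all $t$.

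On uniform domains, Korn's inequality \cite{DM} and the $H^1$ extension theorem \cite{Jo} hold with controlled constants. The inequality $\int_\Gamma|\phi|\ls\int_{\R^3}|\nabla\phi|$ follows from the quadratic area bound \cite{MZ}, and we apply it to $|u|^4$. Hence
$$\|u\|_{L^6}+\|\nabla u\|_{L^2}+\|u\|_{L^4(\Gamma)}\ls U .$$
Let $U_B$ be the left-hand side with all norms restricted to a ball $B$ of radius $\lambda\ls1$. We record three estimates. First, by H\"older's inequality,
\begin{equation}\label{move}
d(\Omega(t),\Omega(t');B)\ls\lambda^{-3/2}\Big|\int_t^{t'}U\Big|.
\end{equation}
Second, let $G(y,n)$ be supported in $y\in B$, with $|\nabla_y^j\nabla_n^iG|\ls\lambda^{-2-j}$. The first variation formula gives
\begin{equation}\label{kin}
\Big|\frac d{dt}\int_{\Gamma(t)}G(y,n)\Big|\ls\lambda^{-2}\int_{\Gamma\cap B}|u|\Big(\frac1\lambda+|A|\Big)\ls\lambda^{-3/2}U_B .
\end{equation}
Third, let $X\in C_c^\infty(B)$ be divergence free with $|X|+\lambda|\nabla X|\ls1$. Let $\zeta$ be a standard bump of integral one on an interval $I$ of length $\lambda^{5/2}$. Use \eqref{weak} together with $\int_B|u|\ls\lambda^{5/2}U_B$ and $\int_B|u|^2\ls\lambda\|u\|_{L^2}U_B$. This gives
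\begin{equation}\label{mom}
\Big|\int_I\zeta\,E'(\Gamma(t))[X]\,dt\Big|\ls\fint_IU_B .
\end{equation}
For such $X$ the variation of area satisfies
\begin{equation}\label{area}
\Big|\int_\Gamma HX\cdot n\Big|=\Big|\int_\Gamma(H-2)X\cdot n\Big|\ls\lambda\|H-2\|_{L^2(\Gamma\cap B)}.
\end{equation}

\subsection{The excess and linearization}
A ball $B$ of radius $s$ is \emph{admissible} for $\xi$ if $s\le\delta\min(1,\inf_B\vr_\xi)$. Write $d(B)=d(\Omega,K_\xi;B)$, and define
$$\cM(B)^2=\sum_{j\ge0}2^{j/2}\sup_y\int_{\Gamma\cap B\cap B(y,2^{-j}s)}\mh_\xi^2,\qquad\cN(B)=d(B)+\cM(B).$$
These quantities are scale invariant, and they are finite for a regular shell.

\begin{lemma}\label{l:lin}
Let $\delta$ be small, let $B$ be admissible, and let $\Gamma$ be $\delta$-flat in $B$. Put $N=\min(1,\cN(B))$. Then
\begin{equation}\label{H2}
\|H-2\|_{L^2(\Gamma\cap\frac12B)}\ls N+|r|/s .
\end{equation}
After rescaling $B$ to radius one, the following also hold.

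{\rm(a)} If $N\le c_1$, a universal constant, then in $\frac34B$ the surface $\Gamma$ is a (possibly empty) normal graph over $\Sigma_\xi$ with the same orientation. Its height $w$ is small in $C^1$, and $\|w\|_{H^2}\ls N$ there.

{\rm(b)} Let $\cF(\Gamma)=\int_\Gamma F(x,n,A)$, where $F$ is a polynomial of degree at most two in $A$, with smooth coefficients supported in $x\in\frac12B$. Let $\Phi\in C_c^\infty(\frac12B)$ restrict on $\Sigma_\xi$ to the $L^2$ gradient of $\cF$. Then
\begin{equation}\label{lin}
\cF(\Gamma)=\cF(\Sigma_\xi)+\int(1_\Omega-1_{K_\xi})\Phi+O(N^2),
\end{equation}
with a constant depending on finitely many derivatives of $F$ and $\Phi$.

The constants do not depend on $\delta$.
\end{lemma}
\begin{proof}
If $N>c_1$, then \eqref{H2} and \eqref{lin} hold because all their terms are bounded. Let $N\le c_1$, and rescale. If $\Gamma$ misses $\frac78B$, the smallness of $d(B)$ forces $\Omega=K_\xi$ in $\frac34B$, and there is nothing to prove.

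Otherwise take a conformal chart $f$ covering $\Gamma\cap B$. We have $\Delta f=-|\partial_1f|^2Hn$ and $|H|\le|\mh|+C\delta$. So $\int_D|\Delta f|^2\ls(c_1+\delta)^2\lambda^{1/2}$ for discs $D\subset f^{-1}(B)$ of radius $\lambda$. By the Morrey--Campanato estimate, $\nabla f$ is $C^{1/4}$-close to a constant matrix on $f^{-1}(\frac{15}{16}B)$. Thus $\Gamma$ is a nearly flat graph there. Since $d(B)$ is small, $\Sigma_\xi$ is a nearby graph with the same orientation, and $w$ is small in $C^{1,1/4}$.

The function $w$ solves a uniformly elliptic equation
$$-a^{ij}(x,w,\nabla w)\nabla^2_{ij}w+b(x,w,\nabla w)=\mh,\qquad b(x,0,0)=0 .$$
Testing $d(B)$ with functions extended along the normals and divided by the normal Jacobian gives $|\int w\phi|\ls d(B)\|\phi\|_{C^1}$ for compactly supported $\phi$. The interior $H^2$ estimate, with the lower-order term interpolated between $H^2$ and this weak norm, proves (a). Then \eqref{H2} follows from \eqref{H-2}.

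Finally, the integrand of $\cF$ is smooth in $(w,\nabla w)$ and at most quadratic in $\nabla^2w$. Taylor's formula gives $\cF(\Gamma)=\cF(\Sigma_\xi)+\int_{\Sigma_\xi}w\Phi+O(\|w\|_{H^2}^2)$. The middle term differs from the one in \eqref{lin} by $O(\|w\|_{L^2}^2)$.
\end{proof}

For $\cF=W'(\cdot)[X]$ we have $\cF(\Sigma_\xi)=0$, and the gradient is $L(X\cdot n)$.

\section{Estimates away from the handle}\label{s:loc}
Fix a dyadic number $\theta\le(100C_0^2)^{-1}$. For a cylinder $Z=B\times I=B_s(x_0)\times[t_0,t_0+s^{5/2}]$, let $\theta Z$ be the cylinder with the same $x_0,t_0$ and radius $\theta s$. With $\xi$ independent of time and $r\neq0$, put
$$\cM(Z)^2=\fint_I\cM(B)^2dt,\qquad\cD(Z)^2=\sup_Id(B)^2+s^2\fint_IU^2dt+s^2r^2 .$$
By \eqref{move}, the supremum may be replaced by the value at any one time in $I$.

\begin{proposition}\label{p:loc}
Let $\delta$ be sufficiently small. If $B$ is admissible and $\Gamma(t)$ is $\delta$-flat in $B$ for all $t\in I$, then $\cM(\theta Z)\ls\cD(Z)$.
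\end{proposition}
\begin{proof}
{\bf Step 1. Test fields.} Choose a radial $k\in C_c^\infty(B_{1/2})$ whose restriction to a plane through $0$ has integral one and second moment zero. Put $\tilde k(y)=k(y)-\frac14k(y/2)$. On the plane, $\tilde k=\Delta f$ for a radial $f\in C_c^\infty(D_1)$ of integral zero. Thus $g(\tau)=\tau^{-2}\int_0^\tau f(\tau')\tau'd\tau'$ is smooth and even, and it vanishes near $\tau=1$ and beyond. For a unit vector $e$ let
$$X_e(y)=\curl\big(g(|y|)\,e\times y\big)=f(|y|)\,e-\frac{g'(|y|)}{|y|}(y\cdot e)\,y .$$
On any plane $y\cdot n=0$ we have $X_e\cdot n=(e\cdot n)f$. Hence, for all $y$ and all unit vectors $n$,
\begin{equation}\label{kernel}
n\cdot\operatorname{tr}_{n^\perp}\nabla^2X_e(y)=(e\cdot n)\tilde k(y)+O(|y\cdot n|).
\end{equation}
Define
$$h_\lambda(x,t)=\lambda^{-2}\int_{\Gamma(t)}\mh\,n\,k\Big(\frac{y-x}\lambda\Big)dS(y),\qquad\psi_\lambda=h_\lambda-h_{2\lambda}.$$
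With $\lambda$ ranging over $2^{-j}\theta s$, $j\ge0$, we have
\begin{equation}\label{tele}
\mh\,n=h_{2\theta s}+\sum_\lambda\psi_\lambda\qquad\text{a.e. on }\Gamma(t).
\end{equation}

{\bf Step 2. One scale.} Fix $(x,t)\in\theta Z$ with $x\in\Gamma(t)$. Let $J=[t,t+\lambda^{5/2}]$ and $B_*=B(x,2C_0^2\lambda)$, and put
$$a(t')=\big\||A|+\vr^{-1}\big\|_{L^2(\Gamma(t')\cap B_*)},\qquad b(t')=\|\mh\|_{L^2(\Gamma(t')\cap B_*)},\qquad\ell=\lambda\fint_JU_{B_*}.$$
Note that $b\ls a$. By \eqref{tilt} at time $t$ and \eqref{kin}, for $t'\in J$,
$$\lambda^{-4}\int_{\Gamma(t')\cap B_\lambda(x)}|(y-x)\cdot n|^2\ls a(t)^2+\ell .$$
Insert $X=X_e((\cdot-x)/\lambda)$ in \eqref{fv}. Using \eqref{kernel} and $b\,\ell^{1/2}\le b^2+\ell$, we obtain
$$\lambda\big|W'(\Gamma(t'))[X]+\tfrac12e\cdot\psi_\lambda(x,t')\big|\ls\big(a(t)+a(t')\big)b(t')+\ell .$$
The identity $\int_\Gamma Hn\cdot Y=\int_\Gamma\div_\Gamma Y$ shows that $\lambda\psi_\lambda$ is an integral of the type in \eqref{kin}. So it varies by $O(\ell)$ on $J$. Averaging over $t'$ and using \eqref{mom} and \eqref{area}, we find
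\begin{equation}\label{one}
\lambda|\psi_\lambda(x,t)|\ls\fint_J\Big[\big(a(t)+a(t')\big)b(t')+\lambda U_{B_*}+\lambda^2\|H-2\|_{L^2(\Gamma(t')\cap B_*)}\Big]dt'.
\end{equation}

{\bf Step 3. Summation.} Cover $\Gamma(t)\cap\theta B$ by $O((s/\lambda)^2)$ balls of radius $\lambda$ whose dilates have bounded overlap. Let $\Pi_\lambda(t)$ be the $\ell^2$ norm, over these balls, of the suprema of $\lambda|\psi_\lambda|$ on their intersections with $\Gamma(t)\cap\theta B$. The $\ell^2$ norm of the corresponding numbers $a$ is $O(\delta)$. By H\"older's inequality, that of the $U_{B_*}$ is $O((s/\lambda)^{2/3}U)$. Let $b_\lambda=\sup_y\|\mh\|_{L^2(\Gamma\cap B\cap B(y,4C_0^2\lambda))}$. Then \eqref{one} and \eqref{H2} give
\begin{equation}\label{Pi}
\Pi_\lambda(t)\ls\fint_J\Big[\delta\,b_\lambda+\Big(\frac\lambda s\Big)^{1/3}sU+\Big(\frac\lambda s\Big)^2\big(s^2\cN(B)+s|r|\big)\Big]dt'.
\end{equation}
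The coarse term $s|h_{2\theta s}|$ is $O(\delta)$. By \eqref{lin} it is also $O(d(B)+N^2)$, because it vanishes for $\Sigma_\xi$. Hence it is $O(d(B)+\delta^{1/2}\cN(B))$. Now \eqref{tele} yields, for $\mu\le\theta s$,
$$\sup_y\|\mh\|_{L^2(\Gamma\cap\theta B\cap B_\mu(y))}\ls\frac\mu s\big(d(B)+\delta^{1/2}\cN(B)\big)+\sum_\lambda\min\Big(1,\frac\mu\lambda\Big)\Pi_\lambda .$$
Multiply by $(s/\mu)^{1/4}$, and take the $\ell^2$ norm in $\mu$ and the $L^2$ average in $t$. The kernel $(\lambda/\mu)^{1/4}\min(1,\mu/\lambda)$ is summable, and $1/4<1/3$. Using \eqref{Pi}, Fubini's theorem and $s\le\delta$, we arrive at
\begin{equation}\label{pre}
\cM(\theta Z)^2\le C\delta\,\cM(Z)^2+C\cD(Z)^2,
\end{equation}
with $C$ independent of $\delta$.

{\bf Step 4. Absorption.} Inequality \eqref{pre} holds for every cylinder $Z'\subset Z$. If $Z'$ has radius $s'$, then $\cD(Z')^2\le(s/s')^8\cD(Z)^2$. Let
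$$S=\sup_{Z'\subset Z}(s'/s)^8\cM(\theta Z')^2 .$$
This number is finite because the curvature is bounded. We can cover $\theta Z'$ by a bounded number of cylinders $\theta^2Z_i$, where $Z_i\subset Z'$ has radius $s'/2$. Applying \eqref{pre} to each $\theta Z_i$ gives $S\le C\delta S+C\cD(Z)^2$. We choose $\delta$ so that $C\delta\le1/2$.
\end{proof}

We now fix $\delta$, and then $\kappa$, decreasing $\kappa$ if necessary so that $(10\kappa)^{5/2}\le T$. From here on constants may depend on both.

\section{Estimates independent of the size of the handle}\label{s:unif}
\subsection{Motion of the handle}
Extend $U$ by zero outside $[0,3T]$, and define the lower semicontinuous function
$$\Lambda(t)^2=\e^2+\sum_{\lambda\le1}\lambda^{1/2}\fint_{|t'-t|<\lambda^{5/2}}U^2dt'.$$
Then, for $\mu\ls1$,
\begin{equation}\label{Lam}
\int_0^{3T}\Lambda^2dt\ls\e^2,\qquad\mu\Big(\fint_{|t'-t|<\mu^{5/2}}U^2\Big)^{1/2}\ls\mu^\alpha\Lambda(t).
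\end{equation}

\begin{lemma}\label{l:cont}
Suppose that $|t-t'|\le\mu^{5/2}$, that $r^\circ(t)\ls\mu\ls1$, and that $\mu^\alpha\Lambda(t)$ is sufficiently small. Then $|\xi^\circ(t)-\xi^\circ(t')|\ls(\eta+\mu^\alpha\Lambda(t))\mu$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{l:par} with $s=M_0(C\mu+|\xi^\circ(t)-\xi^\circ(t')|)$. Lemma \ref{l:str}(a) at both times, \eqref{move} and \eqref{Lam} give $|\xi^\circ(t)-\xi^\circ(t')|\ls s(\eta+\mu^\alpha\Lambda(t))$. The second part of $s$ is absorbed.
\end{proof}

We shall only use parameters $\xi$ that satisfy
\begin{equation}\label{near}
|\xi-\xi^\circ(t)|\ls\eta\,r^\circ(t).
\end{equation}
For such $\xi$, let $\vr=\vr_\xi(x)\le5$, and suppose that $\vr^\alpha\Lambda(t)$ is small. By Lemmas \ref{l:cont} and \ref{l:str}(b), $\Gamma(t')$ is $\delta$-flat in the admissible ball $B=B(x,\kappa\vr)$ whenever $|t'-t|\le\vr^{5/2}$. Let $Z=B\times I$ be a cylinder with $t\in I\subset[0,3T]$, and let $I_\theta$ be the time interval of $\theta Z$. Proposition \ref{p:loc} gives
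\begin{equation}\label{Wh}
\Big(\fint_{I_\theta}\cN(\theta B)^2dt'\Big)^{1/2}\ls d(\Omega(t),K_\xi;B)+\vr^\alpha\Lambda(t)+\vr\,r .
\end{equation}

\subsection{A Liouville lemma}
\begin{lemma}\label{l:liou}
{\rm(a)} If $\Delta^2w=0$ on $\R^2\setminus\{0\}$ and $|w|\ls|y|^{1+\alpha}$, then $w=0$.

{\rm(b)} If $w$ is symmetric, $Lw=0$ on $S_1$ and $|w|\ls(1+|y|)^{1+\alpha}$, then $w$ is a linear combination of $v_0$ and $n^0_3$.
\end{lemma}
\begin{proof}
In (a), each angular Fourier coefficient is a combination of integer powers of $|y|$, possibly multiplied by a logarithm. No such nonzero function obeys the bound both at $0$ and at $\infty$.

In (b), conformal invariance shows that $\phi=2w/(1+|y|^2)$ solves $(\Delta+2)(\Delta+4)\phi=0$ on the Clifford torus minus a point. Choose angles $(\omega_1,\omega_2)$ vanishing at that point. Then $\Delta=2(\partial_1^2+\partial_2^2)$, the function $\phi$ is even in each angle, and $|\phi|\ls(|\omega_1|+|\omega_2|)^{1-\alpha}$.

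If a test function is $O(\omega_1^2+\omega_2^2)$, cutting it off at radius $\tau$ shows that its pairing with $L\phi$ is $O(\tau^{1-\alpha})$, hence zero. So $L\phi$ is a combination of the Dirac mass and its first derivatives. Symmetry removes the derivatives, and pairing with $\cos\omega_1\in\ker L$ removes the mass.

Therefore $\phi$ belongs to the span of $\cos\omega_1$, $\cos\omega_2$ and $\cos\omega_1\cos\omega_2$, and vanishes at the origin. This space has dimension two. It contains the functions corresponding to the bounded and independent solutions $v_0$ and $n^0_3$.
\end{proof}

\subsection{Decay of the weak distance}
\begin{proposition}\label{p:dec}
For every $t\in[0,2T]$ there is $\xi$ satisfying \eqref{near} and
\begin{equation}\label{dec}
|\xi|+\sup_{s\ge r}s^{-\alpha}d(\Omega(t),K_\xi;B_s(ze_3))\ls\Lambda(t).
\end{equation}
\end{proposition}
\begin{proof}
Write $d_s(\xi)=d(\Omega(t),K_\xi;B_s(z^\circ e_3))$. Let $\xi$ minimize $\sup_{s\ge r^\circ}s^{-\alpha}d_s(\xi)$ over $|\xi-\xi^\circ|\le r^\circ/2$, and let $\Theta$ be the minimum. Comparison with $\xi^\circ$ gives $(r^\circ)^\alpha\Theta\le\eta$. Lemma \ref{l:par} then gives \eqref{near}, and also $d_s(\xi)\ls\eta$ for all $s\ge r^\circ$. The same lemma, applied to $0$ and $\xi$, and \eqref{ball} show that
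\begin{equation}\label{xi}
|\xi|\ls s^{1+\alpha}\Theta+s^{-3}\e\qquad\text{for }C\eta\le s\le1 .
\end{equation}
So it suffices to prove $\Theta\ls\Lambda(t)$. Suppose instead that $\Lambda(t)=o(\Theta)$ along a subsequence, for some choice of times. Since $\e\le\Lambda$, \eqref{xi} gives $|\xi|=o(\Theta)$.

{\bf Step 1. Blow-up limits.} Consider scales $s\to0$ with $a:=s^\alpha\Theta\to0$, where either $s=r$ or $s/r\to\infty$. Dilate about $ze_3$ by $1/s$. Then $\Sigma_\xi$ converges locally smoothly to $S=S_1$ or to $S=S_0\setminus\{0\}$, respectively.

Let $B=B(x,\kappa\vr)$ with $\vr$ comparable to $s$, and take the cylinder over $B$ starting at time $t$. By \eqref{Wh}, \eqref{move} and \eqref{Lam},
\begin{equation}\label{blow}
\fint_{I_\theta}\cN(\theta B)^2dt'\ls\vr^{2\alpha}\Theta^2,\qquad\sup_{t'\in I_\theta}d(\Omega(t),\Omega(t');B)=o(a).
\end{equation}
At some $t'\in I_\theta$, Lemma \ref{l:lin}(a) represents $\Gamma(t')$ in $\frac34\theta B$ as a graph, with scale-invariant $H^2$ norm $O(\vr^\alpha\Theta)$. The embedding $H^2\subset C^0$ is compact. By the second part of \eqref{blow} and a diagonal argument, in the dilated variables,
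\begin{equation}\label{conv}
a^{-1}(1_{\Omega(t)}-1_{K_\xi})\to w\,dS
\end{equation}
locally in the dual norm of $C^1_c$, away from the origin in the planar case. The function $w$ on $S$ is symmetric and obeys the growth bound of Lemma \ref{l:liou}.

Let $X$ be a divergence-free field supported in $\frac12\theta B$ and fixed in the dilated variables. By \eqref{mom}, the weighted time average of $sE'[X]$ over $I_\theta$ is $O(s^\alpha\Lambda)=o(a)$. By \eqref{area} and \eqref{H2}, the area contributes $O(s^2a+sr)=o(a)$. Applying \eqref{lin} to $sW'[X]$ and using \eqref{blow}, we obtain $\int_Sw\,L(X\cdot n)=0$.

Every smooth function of mean zero supported in a small disc of $S$ is the normal component of such an $X$: take the curl of an extension of a compactly supported primitive. Hence $Lw$ is constant on the connected surface $S$. The growth bound at infinity makes this constant zero.

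{\bf Step 2. Scales much larger than $r$.} We claim that $s^{-\alpha}d_s(\xi)=o(\Theta)$ whenever $s/r\to\infty$. If $s$ is bounded below, then $d_s\ls\e+|\xi|=o(\Theta)$. If $s^\alpha\Theta$ is bounded below, we use $d_s\ls\eta$. In the remaining case, Step 1 and Lemma \ref{l:liou}(a) give $w=0$. Split a test function for $d_s$ by a cut-off at radius $\tau s$. The outer part contributes $o(a)$ by \eqref{conv}. The inner part contributes $O(\tau^{3+\alpha}a)$ by the definition of $\Theta$. Letting $\tau\to0$ proves the claim.

{\bf Step 3. The scale $r$.} For $s=r$ we have $a\ls\eta$. By Step 1 and Lemma \ref{l:liou}(b), $w=\beta_1v_0+\beta_2n^0_3$. Then $\xi'=\xi+ra(\beta_1,\beta_2)$ is a competitor in the minimization. By \eqref{conv}, $s^{-\alpha}d_s(\xi')=o(\Theta)$ whenever $s\ge r^\circ$ and $s/r$ is bounded. When $s/r\to\infty$, the same holds by Step 2 and Lemma \ref{l:par}, since $|\xi-\xi'|\ls r^{1+\alpha}\Theta$. So $\xi'$ gives the value $o(\Theta)$, which contradicts minimality.
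\end{proof}

\subsection{Decay of the excess}
After increasing the constants, a parameter that satisfies \eqref{near} and \eqref{dec} at one time does so at all nearby times. This follows from the continuity of $\Omega(t)$ in $L^1$, the lower semicontinuity of $\Lambda$, and Lemma \ref{l:par}. We may therefore fix a \emph{piecewise constant} function $\xi(t)=(r(t),z(t))$ on $[0,2T]$, with finitely many values and $r(t)>0$, that satisfies both.

For dyadic $\lambda\le1$, define, with respect to $\xi(t)$,
$$N_\lambda(t)=\sup\big\{\min\big(1,\cN(B(x,\tfrac14\theta\kappa\vr))\big):\ \lambda/4\le\vr=\vr_{\xi(t)}(x)\le4\lambda\big\},$$
where an empty supremum is zero.

\begin{corollary}\label{c:ex}
If $|t-t'|\le\mu^{5/2}$ and $\min(r(t),r(t'))\ls\mu\ls1$, then
\begin{equation}\label{hol}
\min\big(1,|\xi(t)-\xi(t')|/\mu\big)\ls\mu^\alpha\big(\Lambda(t)+\Lambda(t')\big).
\end{equation}
Moreover,
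\begin{equation}\label{ex}
\int_0^TN_\lambda^2\,dt\ls\lambda^{2\alpha}\e^2 .
\end{equation}
\end{corollary}
\begin{proof}
For \eqref{hol} we may assume that the right-hand side is small. Lemma \ref{l:cont} then gives $|\xi(t)-\xi(t')|\le\mu$. Now apply Lemma \ref{l:par} with $s\sim\mu$, and use \eqref{dec} and \eqref{move}.

For \eqref{ex}, cover $[0,T]$ by consecutive closed intervals $J$ of length $c\lambda^{5/2}$, with $c$ small. If $\lambda^\alpha\Lambda>c$ at every time in $J$ with $r\le4\lambda$, then $N_\lambda\ls\lambda^\alpha\Lambda$ on $J$. Otherwise Lemma \ref{l:cont} shows that $\xi$ varies by at most $\lambda/100$ on $J$.

In that case let $t_J$ minimize $\Lambda$ on $J$. Each ball in the definition of $N_\lambda(t)$, $t\in J$, lies in one of boundedly many balls $\theta B$ to which \eqref{Wh} applies with time $t_J$, parameter $\xi(t_J)$, and $I_\theta\supset J$. Replacing $\xi(t_J)$ by $\xi(t)$ changes $\cN$ by $O(|\xi(t)-\xi(t_J)|/\lambda)$. By \eqref{dec} and \eqref{hol}, in both cases $\int_JN_\lambda^2\ls\lambda^{2\alpha}\int_J\Lambda^2$. Sum over $J$.
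\end{proof}

\section{A test field that enlarges the handle}\label{s:test}
The next lemma is proved in Appendix \ref{a:pot}.

\begin{lemma}\label{l:pot}
For small $r>0$ there are smooth vector fields $\cA_r$ on $B_{1/4}(0)$ such that $\curl\cA_r\cdot n=v$ on $\Sigma_{(r,0)}$ and
$$|\nabla^i\partial_r^j\cA_r|\le C_i\,\vr^{1-i-j},\qquad i\ge0,\quad j=0,1 .$$
Their limit $\cA_0$ as $r\to0$ satisfies $\cA_0\cdot dx=b(|x'|)\cos2\omega\,d\omega$ on $\partial\BB$, where $b$ is smooth and $b(\tau)=\tau^2/2+O(\tau^4)$.
\end{lemma}

Fix a small dyadic number $R$, independent of $\e$. For dyadic $\lambda\le R$, define the divergence-free fields
$$X_{\lambda,\xi}=\curl\Big[\big(\chi(\vr_\xi/\lambda)-\chi(2\vr_\xi/\lambda)\big)\cA_r(\cdot-ze_3)\Big],\qquad X_\xi=\sum_{\lambda\le R}X_{\lambda,\xi}.$$
The sum is finite, and $X_{\lambda,\xi}$ is supported in $\lambda/2\le\vr_\xi\le2\lambda$. We have $|\nabla^i\partial_\xi^jX_{\lambda,\xi}|\ls\lambda^{-i-j}$ for $j\le1$.

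On $\Sigma_\xi\cap\{\vr<R\}$ we have $X_\xi\cdot n=v$. Since $v$ is the velocity of a family of Willmore surfaces, $Lv=0$. Thus $L(X_\xi\cdot n)$ is supported in $R\le\vr\le2R$. Extend functions off $\Sigma_\xi$ by making them constant along normals and cutting off at distance $c\vr$, and let $\Phi_\xi$ be the extension of $L(X_\xi\cdot n)$. For fixed $R$, the map $\xi\mapsto\Phi_\xi\in C^1$ is Lipschitz up to $\xi=0$. On $\partial\BB$, the limit $\Phi_0$ is an axisymmetric function multiplied by $\cos2\omega$.

\begin{proposition}\label{p:test}
Let $0\le\zeta\in C_c^\infty(0,T)$. There are $c,C>0$ independent of $R$, and a constant $C_R$, such that
\begin{multline}\label{key}
\sigma\int\zeta\int(1_{\Omega(t)}-1_\BB)\Phi_0\,dx\,dt+\int\zeta\,r(t)\Big(c\log\frac R{r(t)}-C_R\Big)dt\\
\le CR^{1/4}\e+C_R\e^2 .
\end{multline}
\end{proposition}
\begin{proof}
{\bf Step 1. The fluid terms.} Let $\tilde X_\lambda(t)$ be the average of $X_{\lambda,\xi(t')}$ against a smooth bump on $t<t'<t+\lambda^{9/4}$, and let $\tilde X=\sum_{\lambda\le R}\tilde X_\lambda$. Then $\zeta\tilde X$ is allowed in \eqref{weak}. At scale $\lambda$, the time derivative, convection and viscosity contribute at most a constant times
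$$\lambda^{5/2-9/4}U,\qquad\lambda U^2,\qquad\lambda^{1/2}U,$$
respectively. Consequently,
\begin{equation}\label{t1}
\Big|\int\zeta E'(\Gamma(t))[\tilde X]\,dt\Big|\ls R^{1/4}\e+\e^2 .
\end{equation}

{\bf Step 2. Removal of the time average.} Let $|t-t'|\le\lambda^{9/4}$. Put $Y=X_{\lambda,\xi(t')}-X_{\lambda,\xi(t)}$ and $\beta=\min(1,|\xi(t)-\xi(t')|/\lambda)$. If $Y\ne0$, then \eqref{hol} with $\mu=\lambda^{9/10}$ gives
$$\beta\ls\lambda^{23/40}\big(\Lambda(t)+\Lambda(t')\big).$$
If $\beta\le1/8$, then $Y$ is supported in $\lambda/4\le\vr_{\xi(t)}\le4\lambda$ and $|\nabla^iY|\ls\beta\lambda^{-i}$. By \eqref{lin} and a partition of unity, $|W'[Y]|\ls\beta N_\lambda/\lambda$. If $\beta>1/8$, we use $|W'[Y]|\ls1/\lambda$. In either case,
$$|E'(\Gamma(t))[Y]|\ls\lambda^{-1}(\beta N_\lambda+\beta^2)+\lambda\beta .$$
Average in $t'$ and integrate in $t$. By \eqref{Lam} and \eqref{ex}, the result is at most $C\e^2(\lambda^{13/40}+\lambda^{3/20})+C\e\lambda^{63/40}$. This is summable, so \eqref{t1} also holds with $X_{\xi(t)}$ in place of $\tilde X$.

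{\bf Step 3. The bending term.} Apply \eqref{lin} to each $X_{\lambda,\xi}$ and sum. The extension is linear, so
$$W'(\Gamma)[X_\xi]=\int(1_\Omega-1_{K_\xi})\Phi_\xi+O\Big(\sum_{\lambda\le R}N_\lambda^2/\lambda\Big).$$
Since $2\alpha>1$, the error has time integral $O(\e^2)$ by \eqref{ex}. By \eqref{dec}, replacing $\Phi_\xi$ by $\Phi_0$ costs $C_R\Lambda^2$. Moreover $\int_{\partial\BB}n_3\Phi_0=0$, so that $|\int(1_{K_\xi}-1_\BB)\Phi_0|\le C_R(r+z^2)$. This produces the first term of \eqref{key}.

{\bf Step 4. The area term.} By \eqref{lin}, the variations of area along $X_\xi$ at $\Gamma$ and at $\Sigma_\xi$ differ by $O(\sum\lambda N_\lambda)$. This has time integral $O(R^{1+\alpha}\e)$. On $\Sigma_\xi\cap\{\vr<R\}$, formulas \eqref{tail} and \eqref{H-2} give
$$(H-2)\,v=\frac{4r\,v_0^2}{r^2+|y|^2}+O\Big(r+\frac{r^2}{\vr^2}\Big).$$
The region $R\le\vr\le2R$ contributes $O(r)$, again by \eqref{H-2}. Since $r>0$ and $v_0=\cos2\omega+O(r^2/|y|^2)$, we find
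$$\int_{\Sigma_\xi}HX_\xi\cdot n=\int_{\Sigma_\xi}(H-2)X_\xi\cdot n\ge c\,r\log(R/r)-Cr .$$
Together with the preceding steps, this proves \eqref{key}.
\end{proof}

The first term in \eqref{key} is at most $C_R\e$ in absolute value, by \eqref{ball}. Since $r(t)\ls\eta\to0$, it follows that $\int\zeta r\,dt=o(\e)$ for every $\zeta$. As $\int r^2dt\ls\e^2$ by \eqref{dec}, we conclude that
\begin{equation}\label{small}
\int_0^T\big(r+|\xi|^2\big)dt=o(\e).
\end{equation}

\section{Weak limits as $\e\to0$}\label{s:lim}
\subsection{The linearized problem}
Along a subsequence, $u/\e$ and $\nabla u/\e$, extended by zero if necessary, converge weakly in $L^2$. By Lemma \ref{l:str}(c), their limits are $\bar u$ and $\nabla\bar u$ for a divergence-free $\bar u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ on $\BB$, or on $\R^3$ if there are two fluids. Let $Y_2=x_1^2-x_2^2$. By the transport equation, for every $t$ and every $\phi\in C^1_c$,
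\begin{equation}\label{w}
\frac1\e\int(1_{\Omega(t)}-1_\BB)\phi\to\int_{\partial\BB}w(t)\phi,\qquad w(t)=-Y_2+\int_0^t\bar u\cdot n\,dt'.
\end{equation}
The convergence is bounded in $t$. Put $\cL=\frac\sigma2\Delta(\Delta+2)-\gamma(\Delta+2)$ on $\partial\BB$.

\begin{lemma}\label{l:limit}
For all divergence-free $X\in C_c^\infty(\R^3)$ and all $\zeta\in C_c^\infty([0,T))$,
\begin{equation}\label{limit}
\int_0^T\Big[\int\big(\zeta\nu_\BB\Def\bar u:\nabla X-\zeta'm_\BB\bar u\cdot X\big)dx+\zeta\int_{\partial\BB}w\,\cL(X\cdot n)\Big]dt=0 .
\end{equation}
\end{lemma}
\begin{proof}
Divide \eqref{weak} by $\e$. The fluid terms converge, and the convective and initial terms tend to zero. If $X$ is constant on $B_{10}(0)$, then $E'[X]=0$ and $\cL(X\cdot n)=0$, so \eqref{limit} holds. We may therefore assume that $X(0)=0$.

Suppose first that $X$ vanishes near $0$. The functional $E'(\cdot)[X]$ vanishes at $\partial\BB$ and has gradient $\cL(X\cdot n)$ there. Apply \eqref{lin} at $\Sigma_{\xi(t)}$, and expand in $\xi$. With $\Phi$ a fixed extension of $\cL(X\cdot n)$, we get
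$$E'(\Gamma)[X]=\int(1_\Omega-1_\BB)\Phi+O\Big(\Lambda^2+\sum_{\lambda\le1}N_\lambda^2\Big).$$
Now \eqref{limit} follows from \eqref{Lam}, \eqref{ex} and \eqref{w}.

In general, write $X=\curl a$ near $0$, with $a$ smooth and $a=O(|x|^2)$. Let $X^\tau=\curl(\chi(|x|/\tau)a)$. Then \eqref{limit} holds for $X-X^\tau$, and $X^\tau\to0$ in $H^1$ as $\tau\to0$. The function $\cL(X^\tau\cdot n)$ has an extension $\Phi^\tau$ supported in $B_{3\tau}(0)$ with $|\nabla\Phi^\tau|\ls\tau^{-4}$. Hence \eqref{dec} gives
$$\Big|\int(1_\Omega-1_{K_\xi})\Phi^\tau\Big|\ls\tau^\alpha\Lambda .$$
Since $\cL n_3=0$, we also have $|\int(1_{K_\xi}-1_\BB)\Phi^\tau|\le C_\tau(r+z^2)$. By \eqref{small}, the last term of \eqref{limit} for $X^\tau$ is $O(\tau^\alpha)$. Let $\tau\to0$.
\end{proof}

\begin{lemma}\label{l:two}
For every $t$, $w(t)$ is a spherical harmonic of degree two.
\end{lemma}
\begin{proof}
Equation \eqref{limit} and the relation $w_t=\bar u\cdot n$ are invariant under rotations about the center of $\BB$. So the projection $(\bar u_\ell,w_\ell)$ onto the isotypic component of degree $\ell$ of $SO(3)$ is again a solution. For $\ell\ne2$ its initial data vanish.

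The functions $w_\ell$ and $\bar u_\ell\cdot n$ lie in a finite-dimensional space of spherical harmonics. Thus the equation for $(\bar u_\ell,w_\ell)$ extends by density to divergence-free test fields in $H^1$, and we may test it with $\bar u_\ell$. This gives
$$\frac d{dt}\Big[\int m_\BB|\bar u_\ell|^2+\int_{\partial\BB}w_\ell\,\cL w_\ell\Big]\le0 .$$
The operator $\cL$ is nonnegative on functions of mean zero. Hence $\bar u_\ell=0$ and $w_\ell=0$ for $\ell\ne2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $-a(t)$ be the coefficient of $Y_2$ in $w(t)$. By \eqref{w}, $a$ is continuous and $a(0)=1$. Choose $0\le\zeta\in C_c^\infty(0,T)$ with $\int\zeta a\,dt>0$. Divide \eqref{key} by $\e$, and discard the second term, which is eventually nonnegative. Among the harmonics of degree two, only $Y_2$ has the angular dependence $\cos2\omega$. Letting $\e\to0$ and using Lemma \ref{l:two}, we obtain
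\begin{equation}\label{last}
-\sigma\Big(\int\zeta a\,dt\Big)\int_{\partial\BB}Y_2\Phi_0\,dS\le CR^{1/4}.
\end{equation}

Finally, dilate by $1/R$ and let $R\to0$. The sphere tends to the plane, with polar coordinates $(\tau,\omega)$. By Lemma \ref{l:pot}, the normal component of the test field at $\xi=0$ tends to
$$\phi=\tau^{-1}\partial_\tau\big(\tfrac12\tau^2\chi(\tau)\big)\cos2\omega .$$
This function has bounded support and equals $\cos2\omega$ for $\tau\le1$, where $\Delta\phi=-4\tau^{-2}\cos2\omega$. The function $Y_2=\tau^2\cos2\omega$ is harmonic, so Green's formula gives
$$\int_{\partial\BB}Y_2\Phi_0\,dS\to\frac12\int_{\tau>1}Y_2\,\Delta^2\phi=-\frac12\int_{\tau=1}\big(Y_2\,\partial_\tau\Delta\phi-\Delta\phi\,\partial_\tau Y_2\big)d\omega=-8\pi .$$
Thus \eqref{last} yields $8\pi\sigma\int\zeta a\,dt\le0$. This contradiction proves part (1), and part (2) was proved in Section \ref{s:pre}. \qed

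\appendix
\section{The vector potential}\label{a:pot}
We prove Lemma \ref{l:pot}. In the variable $y$, the form $v\,dS$ becomes $\varpi=Q(-y)^{-3}v_0\,dS$ on $S_r$. We construct a one-form on $\{|y|<1\}$, with the stated bounds, whose differential restricts to $\varpi$. Transporting it by $\Psi$ then gives $\cA_r\cdot dx$.

Fix $C_1$ large, so that \eqref{tail} holds for $|y'|\ge C_1r$. Obtain $\varpi^{\rm in}$ from $\chi(|y'|/C_1r)\varpi$ by subtracting a multiple of a fixed bump in $y'/r$, supported in $C_1<|y'|/r<2C_1$, so that the total integral is zero. In the variable $y/r$, the forms $r^{-2}\varpi^{\rm in}$ are smooth in $r$ up to $r=0$. They are supported in a fixed compact subset of the connected surface $S_1$. They therefore have compactly supported primitives depending smoothly on $r$, which we extend to $\R^3$ by a fixed linear operator. In the variable $y$ the resulting coefficients are $r\beta(y/r,r)$, with $\beta$ smooth and compactly supported in its first argument. These satisfy the required bounds.

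The remainder $\varpi-\varpi^{\rm in}$ is supported on the graph \eqref{tail}, where it equals $F(y',r)\,dy'$. By \eqref{tail}, $|\nabla^i\partial_r^jF|\ls|y'|^{-i-j}$. The one-form
$$\chi\big(|y_3|/|y'|\big)\Big(\int_0^{|y'|}F(\tau,\omega,r)\,\tau\,d\tau\Big)d\omega$$
restricts to a primitive of this remainder. It satisfies the required bounds, because $\tau^{1-j}$ is integrable at zero for $j\le1$.

As $r\to0$, the inner part disappears and $F\to(1+\frac14|y'|^2)^{-3}\cos2\omega$. This gives the last assertion of the lemma. \qed

\section{The initial data}
We prove Corollary \ref{cor}. Let $\Omega_0=P_\e(c_rK_{(r,0)})$, where $r>0$ and $c_r$ normalizes the volume. This domain is smooth and symmetric, and its section by $x_2=0$ is connected.

The function $\e\mapsto W(P_\e\Sigma_{(r,0)})$ has derivative zero at $\e=0$. Its second derivative is bounded by $C\int|A|^2=8\pi^2C$. So $W(\partial\Omega_0)\le2\pi^2+C\e^2$, uniformly in $r$. As $r\to0$,
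$$|\partial\Omega_0|\to|P_\e\partial\BB|=4\pi+O(\e^2),\qquad|\Omega_0\triangle P_\e\BB|\to0 .$$
Thus \eqref{data} holds with $u_0=0$, for an $M$ depending only on $\sigma,\gamma$, once $r$ is small enough in terms of $\e$ and $\e_0$. It continues to hold for all sufficiently small $u_0$.

By \cite[Theorem 4.1]{CCS}, smooth data satisfying two compatibility conditions have a unique local solution, with Lagrangian velocity in $L^2_tH^3$ and height function in $L^\infty_tH^4$. If $u_0$ and $\nabla u_0$ vanish on $\Gamma_0=\partial\Omega_0$, the first condition is automatic, and the second reduces to
\begin{equation}\label{comp}
\big[\Def(\nu\Delta u_0-\nabla p_0)\,n\big]_{\rm tan}=0\quad\text{on }\Gamma_0 .
\end{equation}
Here $\Delta p_0=-\nabla u_0:\nabla u_0^T$, and the boundary value of $p_0$ is a smooth function determined by $\Gamma_0$.

For a tangent field $g$ on $\Gamma_0$, let $a_g$ be a lifting with $\partial_n^ja_g=0$ for $j\le3$ and $n\times\partial_n^4a_g=g$ on $\Gamma_0$. We take it linear in $g$ and bounded from $H^j(\Gamma_0)$ to $H^{j+9/2}(\Omega_0)$ for all $j\ge1$. Set
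$$u_0=\curl\big(\chi(\dist(\cdot,\Gamma_0)/\tau)\,a_g\big).$$
By averaging the lifting over the reflections, we may arrange that $u_0$ is symmetric whenever $g$ is. On $\Gamma_0$ the derivatives of $u_0$ of order at most two vanish, and $\partial_n^3u_0=g$. So \eqref{comp} becomes
$$\nu g=2\,[\nabla^2p_0\,n]_{\rm tan}.$$

The map $g\mapsto a_g$ is compact from $H^1(\Gamma_0)$ to $H^4_0(\Omega_0)$. By Hardy's inequality, the norm of $g\mapsto u_0$ from $H^1(\Gamma_0)$ to $H^3(\Omega_0)$ therefore tends to zero with $\tau$. The right-hand side of the last equation is a fixed field plus a bounded quadratic map of $u_0\in H^3(\Omega_0)$ into $H^1(\Gamma_0)$. For small $\tau$ the contraction principle gives a symmetric solution $g$, and $u_0\to0$ in $H^3$ as $\tau\to0$. The equation shows that $g\in H^j$ implies $g\in H^{j+2}$, so $u_0$ is smooth.

By uniqueness, the local solution with these data is symmetric. A continuation that is smooth for $t>0$ satisfies the compatibility conditions at every positive time, so uniqueness keeps it symmetric. By Theorem \ref{main}, it cannot reach time $T$. \qed

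\end{document}
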